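\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof that unity is not strength]{Invasion speed under strong competition: a short proof of the ``Unity is not strength'' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girardin and Nadin showed that the speed of the bistable Lotka--Volterra competition wave has a limit when the competition rate $k$ tends to infinity, and they found the sign of this limit. We prove their theorem by a direct estimate, without compactness and without a free boundary problem. A single slope is estimated twice, once from each side of the interface, by means of an elementary inequality of Benguria and Depassier. The argument also shows that the speed is within $O(k^{-1/3})$ of its limit.
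\end{abstract}

\maketitle

\section{Introduction}

When two species compete for one habitat, the way they disperse can decide the outcome. In a bounded heterogeneous habitat, Dockery et al.\ \cite{Dockery} found that the slower of two otherwise identical species excludes the faster. In a homogeneous habitat with strong competition, the two territories are separated by a travelling wave, which was constructed by Gardner \cite{Gardner} and Kan-on \cite{KanOn}. The winner is then given by the sign of the wave speed.

Girardin and Nadin \cite{GN} proved that this speed converges as the competition becomes infinite, and that in the limit the advantage goes to the more motile species, up to an explicit factor. They called this the ``Unity is not strength'' theorem. Their proof belongs to the theory of spatial segregation developed by Dancer et al.\ \cite{Dancer}. They extract limits of the wave profiles and identify them as solutions of a free boundary problem. To do so, they must exclude a gap between the species, the disappearance of one species, and the two extremal speeds. They then use the existence, uniqueness and monotonicity theory of Du and Lin \cite{DuLin} for the Fisher--KPP equation on a half-line. Uniformity and continuity in the diffusion rate come from running the compactness argument again. The extensions to periodic media \cite{GN2} and to fully nonlinear systems \cite{GH} also go through a segregated limit.

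More recently, Kenne \cite{Kenne1,Kenne2} and Ma, Xiao and Zhou \cite{MXZ} characterized the sign of the speed for finite competition rates by studying standing waves. This is a different question: a sign condition does not show that the speed converges, or that its limit is non-zero.

The theorem of \cite{GN} is about the speed alone. Can one prove it without taking limits of the profiles? We show that one can. As in \cite{Dancer,GN}, we form the combination of the two densities whose equation has no competition term. To the left of its zero, this combination almost solves the Fisher--KPP equation of the first species. This determines its slope at the zero, up to a small error, as a convex function of the speed. Exchanging the species gives a second value for the same slope, and the theorem follows by equating the two.

The convex function comes from the variational method of Benguria and Depassier \cite{BD1}. The closest form is their principle for the one-phase Stefan problem \cite[Theorem 1]{BD2}, and both the functional and the optimal weight used below are theirs. (See \cite{CFB,FCCL} for recent uses of such principles in multi-species models.) Our observation is that their computation remains valid for approximate solutions, with an error controlled by the $L^1$ norm of the residual, and that this can replace the whole study of the limit problem. We give the computation in full. The only result we quote is the classical one that defines the speed and bounds it.

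Section 2 states the theorem and records two simple facts about the wave. Section 3 estimates the slope, and Section 4 deduces the theorem.

\section{Setting and main theorem}

\subsection{Model}

Let $f(s)=s(1-s)$. In the scaling of \cite{GN}, the two densities obey
\[
\left\{
\begin{aligned}
\partial_t u&=\partial_{xx}u+f(u)-kuv,\\
\partial_t v&=d\,\partial_{xx}v+rf(v)-\alpha kuv,
\end{aligned}
\right.
\]
where $\alpha,d,r>0$. We always assume $k>\max(1,r/\alpha)$, so that the system is bistable. In \cite{GN} the species are labelled so that $\alpha\ge r$, and the condition reads $k>1$; we do not need this convention.

A travelling wave of speed $c$ is a pair of functions of $\xi=x-ct\in\R$ such that
\begin{equation}\label{eq:wave}
\left\{
\begin{aligned}
&u''+cu'+f(u)=kuv,\\
&dv''+cv'+rf(v)=\alpha kuv,\\
&(u,v)(-\infty)=(1,0),\quad (u,v)(+\infty)=(0,1),\quad u'<0<v'.
\end{aligned}
\right.
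\end{equation}
Its speed is unique (Theorem \ref{thm:exist}). For fixed $\alpha$ and $r$ we denote it by $c_{k,d}$. The invader is $u$ if $c_{k,d}>0$, and $v$ if $c_{k,d}<0$.

\subsection{The theorem of Girardin and Nadin}

\begin{thm}\label{thm:main}
Fix $\alpha,r>0$. As $k\to+\infty$, the functions $d\mapsto c_{k,d}$ converge locally uniformly in $(0,+\infty)$. The limit $d\mapsto c_{\infty,d}$ is continuous, and
\begin{enumerate}
\item $c_{\infty,d}=0$ for $d=\alpha^2/r$;
\item $0<c_{\infty,d}<2$ for $d<\alpha^2/r$;
\item $-2\sqrt{rd}<c_{\infty,d}<0$ for $d>\alpha^2/r$.
\end{enumerate}
Moreover, $c_{k,d}-c_{\infty,d}=O(k^{-1/3})$, locally uniformly in $d$.
\end{thm}

\begin{rem}
Apart from the rate, this is \cite[Theorem 2.1]{GN}. The rate of convergence is one of the questions raised at the end of that paper.
\end{rem}

\subsection{Existence, symmetry and regularity of the wave}

\begin{thm}[Gardner \cite{Gardner}, Kan-on \cite{KanOn}]\label{thm:exist}
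There is exactly one $c$ for which \eqref{eq:wave} has a classical solution, and $-2\sqrt{rd}<c<2$.
\end{thm}

We shall use the standard exchange of the species (see for instance \cite{MXZ}). Let $\lambda=\sqrt{d/r}$. Dividing both equations by $r$ shows that
\begin{equation}\label{eq:swap}
\tilde u(\xi)=v(-\lambda\xi),\qquad \tilde v(\xi)=u(-\lambda\xi)
\end{equation}
is again a solution of \eqref{eq:wave}, with the bistable parameters
\[
(\tilde\alpha,\tilde d,\tilde r)=\Bigl(\frac1\alpha,\frac1d,\frac1r\Bigr),\qquad
\tilde k=\frac{\alpha k}{r},\qquad \tilde c=-\frac{c}{\sqrt{rd}}.
\]

\begin{lem}\label{lem:grad}
Every solution of \eqref{eq:wave} satisfies $dv'\le d+r+|c|$ in $\R$, and $u'(\pm\infty)=v'(\pm\infty)=0$.
\end{lem}

\begin{proof}
Given $\xi$, the mean value theorem provides $\eta\in(\xi,\xi+1)$ with $v'(\eta)\le1$. Integrating $(dv'+cv)'\ge-r$ from $\xi$ to $\eta$ gives the bound. By \eqref{eq:swap}, $u'$ is bounded too, and then so are $u''$ and $v''$ by the equations. Thus $u'$ and $v'$ are Lipschitz and integrable, so they vanish at infinity.
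\end{proof}

\section{The slope at the interface}

Here we define a function $\Gamma$ of the speed. We show that it gives the slope of any approximate Fisher--KPP profile near the level $0$, and we apply this to the wave.

\subsection{A convex function of the speed}

Let $\mathcal G$ be the set of non-increasing, locally Lipschitz functions $g:[0,1)\to[0,1]$. For $c\in\R$, put
\[
L_c[g]=2\sqrt{fg|g'|}-cg,\qquad
\Gamma(c)=\sup_{g\in\mathcal G}\int_0^1L_c[g]\,ds.
\]
Since $f(s)\le s$, the inequality of arithmetic and geometric means and an integration by parts give
\begin{equation}\label{eq:basic}
\int_0^\eps 2\sqrt{fg|g'|}\,ds\le\int_0^\eps(g-sg')\,ds\le2\int_0^\eps g\,ds
\qquad(g\in\mathcal G,\ 0<\eps\le1).
\end{equation}

\begin{lem}\label{lem:Gamma}
The function $\Gamma$ is finite, continuous and non-increasing on $\R$. It satisfies $\Gamma(2)=0<\Gamma(0)$ and
\begin{equation}\label{eq:chord}
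\Gamma(c_1)-\Gamma(c_2)\ge\tfrac12\Gamma(0)(c_2-c_1)\qquad\text{for }c_1<c_2\le0.
\end{equation}
\end{lem}

\begin{proof}
The choice $g=0$ and \eqref{eq:basic} give $0\le\Gamma(c)\le\max(2-c,0)$. The choice $g(s)=1-s$ gives $\Gamma(0)>0$. As a finite-valued supremum of non-increasing affine functions, $\Gamma$ is non-increasing and convex, hence continuous. By convexity, the slope of its chord over $[c_1,c_2]$ is at most the slope of its chord over $[0,2]$. This is \eqref{eq:chord}.
\end{proof}

\subsection{Approximate solutions of the Fisher--KPP equation}

The next lemma is the computation of \cite{BD1,BD2} with a residual term.

\begin{lem}\label{lem:slope}
Let $a,c\in\R$ and $0<\eps<1$. Let $y\in\mathcal C^2((-\infty,a])$ satisfy $y'<0$, $y(-\infty)=1$, $y'(-\infty)=0$ and $y(a)=\eps$. Then
\[
\bigl|\,|y'(a)|-\Gamma(c)\bigr|\le(2+|c|)\eps+E,
\quad\text{where}\quad
E=\int_{-\infty}^a|y''+cy'+f(y)|\,d\xi.
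\]
\end{lem}

\begin{proof}
We may assume $E<+\infty$. Define $p>0$ on $[\eps,1)$ by $p(y(\xi))=-y'(\xi)$, so that $p(\eps)=|y'(a)|$ and $p(1^-)=0$. Let $e=p'-c+f/p$. Then $y''+cy'+f(y)=p(y)e(y)$, and the substitution $s=y(\xi)$ gives $E=\int_\eps^1|e|\,ds$.

For any $g\in\mathcal G$ we have, almost everywhere in $(\eps,1)$,
\[
L_c[g]\le p|g'|+\frac{fg}{p}-cg=ge-(pg)',
\]
with equality if $g'=-fg/p^2$. Hence $\int_\eps^1L_c[g]\le p(\eps)+E$ for every $g\in\mathcal G$. On the other hand, $\int_\eps^1L_c[g]\ge p(\eps)-E$ for the element of $\mathcal G$ defined by
\[
g=1\ \text{ on }[0,\eps],\qquad
g(s)=\exp\Bigl(-\int_\eps^s\frac{f}{p^2}\Bigr)\ \text{ on }[\eps,1).
\]
Finally, \eqref{eq:basic} gives $\bigl|\int_0^\eps L_c[g]\bigr|\le(2+|c|)\eps$ for every $g\in\mathcal G$. Taking the supremum over $g$ proves the lemma.
\end{proof}

\subsection{Application to the travelling wave}

For a solution of \eqref{eq:wave}, let
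\[
y=u-\frac d\alpha\,v.
\]
Then $y'<0$, and $y$ goes from $1$ to $-d/\alpha$. We translate the wave so that $y(0)=0$.

\begin{prop}\label{prop:slope}
As $k\to+\infty$,
\[
|y'(0)|=\Gamma(c)+O(k^{-1/3}),
\]
uniformly for $(\alpha,d,r)$ in any compact subset of $(0,+\infty)^3$.
\end{prop}

\begin{proof}
The letter $C$ denotes constants that depend only on the compact set. Theorem \ref{thm:exist} and Lemma \ref{lem:grad} give $|c|\le C$ and $v'\le C$. The competition terms cancel in the equation for $y$:
\[
y''+cy'+f(y)=\frac{c(1-d)}{\alpha}\,v'+\frac r\alpha f(v)+f(y)-f(u).
\]
In $(-\infty,0]$ we have $0\le y\le u\le1$, so $|f(y)-f(u)|\le u-y=dv/\alpha$. Therefore
\begin{equation}\label{eq:residual}
|y''+cy'+f(y)|\le C(v+v')\qquad\text{in }(-\infty,0].
\end{equation}
Set $\eps=k^{-1/3}$, and take $k$ so large that $\alpha\eps^{-2}\ge2r$. Let $a<0$ be the point where $y(a)=\eps$.

\smallskip
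\emph{To the left of $a$.} Here $u\ge\eps$, so the equation for $v$ gives
\[
(dv'+cv)'\ge(\alpha k\eps-r)v\ge\tfrac12\alpha\eps^{-2}v.
\]
The function $dv'+cv$ vanishes at $-\infty$ and is at most $C$. Hence
\begin{equation}\label{eq:small}
\int_{-\infty}^av\le C\eps^2
\qquad\text{and}\qquad
v(a)^2=2\int_{-\infty}^avv'\le C\eps^2.
\end{equation}
Thus the right-hand side of \eqref{eq:residual} has integral at most $C\eps$ over $(-\infty,a)$. Lemma \ref{lem:slope} now yields $\bigl|\,|y'(a)|-\Gamma(c)\bigr|\le C\eps$.

\smallskip
\emph{Between $a$ and $0$.} Here $0\le f(y)\le y\le\eps$. Since $u'<0$, we also have $dv'/\alpha\le|y'|$ and, by \eqref{eq:small},
\[
\frac d\alpha\,v\le u\le u(a)=\eps+\frac d\alpha\,v(a)\le C\eps.
\]
So \eqref{eq:residual} gives $|y''|\le CN$, where $N=\sqrt{(y')^2+\eps^2}$. It follows that $|N'|=|y'y''|/N\le C|y'|$, and therefore
\[
|N(0)-N(a)|\le C\bigl(y(a)-y(0)\bigr)=C\eps.
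\]
Since $0\le N-|y'|\le\eps$, the slopes $|y'(0)|$ and $|y'(a)|$ differ by at most $C\eps$.
\end{proof}

\section{The limit speed as a function of the diffusion rate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\sigma=\sqrt{rd}$ and
\[
\Phi_d(c)=\alpha\,\Gamma(c)-\sigma\,\Gamma(-c/\sigma).
\]
For the exchanged wave \eqref{eq:swap}, the function $y$ becomes
\[
\tilde y(\xi)=\tilde u(\xi)-\frac\alpha d\,\tilde v(\xi)=-\frac\alpha d\,y(-\lambda\xi),
\]
so that $\tilde y(0)=0$ and $\tilde y'(0)=(\alpha/\sigma)\,y'(0)$. Proposition \ref{prop:slope}, applied to both waves, gives
\[
|y'(0)|=\Gamma(c_{k,d})+O(k^{-1/3}),\qquad
\frac\alpha\sigma\,|y'(0)|=\Gamma(-c_{k,d}/\sigma)+O(k^{-1/3}).
\]
Eliminating $y'(0)$, we obtain
\begin{equation}\label{eq:almost}
\Phi_d(c_{k,d})=O(k^{-1/3}),\qquad\text{locally uniformly in }d.
\end{equation}

Both $\alpha\Gamma(c)$ and $-\sigma\Gamma(-c/\sigma)$ are non-increasing in $c$. Apply \eqref{eq:chord} to the first on $(-\infty,0]$ and to the second on $[0,+\infty)$. With $m=\frac12\Gamma(0)\min(\alpha,1)>0$, this gives
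\begin{equation}\label{eq:steep}
\Phi_d(c_1)-\Phi_d(c_2)\ge m(c_2-c_1)\qquad\text{for all }c_1<c_2.
\end{equation}
Moreover, since $\Gamma(2)=0$ and $\Gamma>0$ on $(-\infty,0]$,
\[
\Phi_d(-2\sigma)>0,\qquad \Phi_d(0)=(\alpha-\sigma)\Gamma(0),\qquad \Phi_d(2)<0.
\]
The continuous function $\Phi_d$ therefore has exactly one zero, which we call $c_{\infty,d}$. It lies in $(-2\sigma,2)$ and has the sign of $\alpha-\sigma$. This proves (1), (2) and (3).

By \eqref{eq:steep}, we have $m|c-c_{\infty,d}|\le|\Phi_d(c)|$ for all $c\in\R$ and $d>0$. Taking $c=c_{k,d}$ and using \eqref{eq:almost} gives the locally uniform convergence, with its rate. Taking $c=c_{\infty,\delta}$ for a fixed $\delta>0$ gives the continuity, because $\Phi_d(c_{\infty,\delta})\to\Phi_\delta(c_{\infty,\delta})=0$ as $d\to\delta$.
\end{proof}

The two remarks below are not needed for the proof.

\begin{rem}
Suppose that $y$ is an exact solution of $y''+cy'+f(y)=0$ which decreases from $1$ to $0$ on $(-\infty,0]$. Letting $\eps\to0$ in Lemma \ref{lem:slope} gives $|y'(0)|=\Gamma(c)$. So $\Phi_d(c)=0$ is the interface relation found in \cite{GN}, where $\Gamma(c)$ is written $\gamma(-c)$. Defining $\Gamma$ as a supremum spares us from constructing or comparing such solutions.
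\end{rem}

\begin{rem}\label{rem:monotone}
The quantity
\[
\sigma\,\Gamma(-c/\sigma)=\sup_{g\in\mathcal G}\int_0^1\bigl(2\sigma\sqrt{fg|g'|}+cg\bigr)\,ds
\]
is non-decreasing in $\sigma$. Hence $\Phi_d(c)$ is non-increasing in $d$, and so is $c_{\infty,d}$, on the whole of $(0,+\infty)$.
\end{rem}

\section{Conclusion}

The convergence of the speed, and the sign, bounds and continuity of its limit, all follow from the one estimate \eqref{eq:almost} and the convexity of $\Gamma$. The convergence of the profiles, which is an intermediate step in \cite{GN}, is neither used nor reproved here.

We do not claim that the exponent $1/3$ is optimal. Remark \ref{rem:monotone} also concerns the limit only. For finite $k$, Kenne \cite{Kenne2} has proved that the speed decreases with $d$ in certain parameter regions, and our argument does not settle the remaining cases.

\begin{thebibliography}{99}

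\bibitem{BD1} R.~D. Benguria and M.~C. Depassier, \emph{Variational characterization of the speed of propagation of fronts for the nonlinear diffusion equation}, Comm. Math. Phys. \textbf{175} (1996), 221--227.

\bibitem{BD2} R.~D. Benguria and M.~C. Depassier, \emph{Upper and lower bounds for the speed of fronts of the reaction diffusion equation with Stefan boundary conditions}, arXiv:1910.11695.

\bibitem{CFB} R.~M. Crossley, C. Falc\'o and R.~E. Baker, \emph{An optimal control approach to nonlinear wave speed selection in reaction-diffusion equations}, arXiv:2603.17601.

\bibitem{Dancer} E.~N. Dancer, D. Hilhorst, M. Mimura and L.~A. Peletier, \emph{Spatial segregation limit of a competition-diffusion system}, European J. Appl. Math. \textbf{10} (1999), 97--115.

\bibitem{Dockery} J. Dockery, V. Hutson, K. Mischaikow and M. Pernarowski, \emph{The evolution of slow dispersal rates: a reaction diffusion model}, J. Math. Biol. \textbf{37} (1998), 61--83.

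\bibitem{DuLin} Y. Du and Z. Lin, \emph{Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary}, SIAM J. Math. Anal. \textbf{42} (2010), 377--405.

\bibitem{FCCL} C. Falc\'o, R.~M. Crossley, M. Conte and T. Lorenzi, \emph{Speed and stability of segregated waves in a pressure-based model of heterogeneous cell populations}, arXiv:2609.09043.

\bibitem{Gardner} R.~A. Gardner, \emph{Existence and stability of travelling wave solutions of competition models: a degree theoretic approach}, J. Differential Equations \textbf{44} (1982), 343--364.

\bibitem{GH} L. Girardin and D. Hilhorst, \emph{Spatial segregation limit of traveling wave solutions for a fully nonlinear strongly coupled competitive system}, arXiv:2010.12205.

\bibitem{GN} L. Girardin and G. Nadin, \emph{Travelling waves for diffusive and strongly competitive systems: relative motility and invasion speed}, European J. Appl. Math. \textbf{26} (2015), 521--534; arXiv:1503.06076.

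\bibitem{GN2} L. Girardin and G. Nadin, \emph{Competition in periodic media: II -- Segregative limit of pulsating fronts and ``Unity is not Strength''-type result}, arXiv:1611.03237.

\bibitem{KanOn} Y. Kan-on, \emph{Parameter dependence of propagation speed of travelling waves for competition-diffusion equations}, SIAM J. Math. Anal. \textbf{26} (1995), 340--363.

\bibitem{Kenne1} C. Kenne, \emph{Complete characterization of the sign of the wave speed in the symmetric Lotka-Volterra system under strong competition}, arXiv:2608.16845.

\bibitem{Kenne2} C. Kenne, \emph{Monotonicity of the propagation speed with respect to the diffusion in a Lotka-Volterra competition-diffusion system}, arXiv:2608.27431.

\bibitem{MXZ} S. Ma, D. Xiao and M. Zhou, \emph{Propagation direction of bistable traveling fronts in the Lotka--Volterra competition--diffusion system}, arXiv:2608.20795.

\end{thebibliography}

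\end{document}
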